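\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\reals}{\mathbb R}
\newcommand{\integers}{\mathbb Z}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tB}{{\widetilde B}}
\newcommand{\tx}{{\tilde x}}
\newcommand{\tl}{{\tilde\lambda}}
\newcommand{\g}{\mathbf g}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dom}{\mathcal P}
\newcommand{\IDom}{\mathcal Z}
\newcommand{\wall}{\mathfrak d_\infty}

\title{A short uniform computation of affine dominance regions}
\author{Claude}
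\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reading, Rupel, and Stella proved that, in a cluster algebra of affine type, the dominance region of a point in the imaginary wall is an explicit line segment.
We give a short proof that treats all affine types and all coefficients at once.
It reads dominance as nonnegativity of tropical cluster variables, and tests this along source mutations and on the tubes of a tame hereditary algebra.
The same argument shows that every point of the $\g$-vector fan is its own dominance region, which had been left open when the extended exchange matrix has dependent columns.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
An $m\times n$ extended exchange matrix $\tB$ attaches to each $\tl\in\reals^m$ a set $\Dom^\tB_\tl$, its dominance region.
A point belongs to this set if, after every sequence of mutations, it is $\tl$ plus a nonnegative combination of the columns of the mutated matrix.
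The underlying order is due to Qin~\cite{Qin}, who used it to parametrize pointed bases of upper cluster algebras.
Rupel and Stella~\cite{RSDom} introduced the regions and found them in rank~$2$.

Affine type was treated by Reading, Rupel, and Stella~\cite{RRS}.
There the $\g$-vector fan misses only the relative interior of a cone of codimension~$1$, the imaginary wall.
Their main theorem says that the dominance region of a point in that relative interior is a line segment, parallel to the imaginary ray and ending on the relative boundary of the wall.
This theorem is an input to the computation of theta functions in~\cite{afftheta}.
Its proof classifies the seeds that neighbor the wall, and then uses explicit mutation sequences to reduce to finite type~C.
Finite type is handled separately, by surfaces, folding, and a computer check of the exceptional types.

We give a proof that needs none of these steps and no division into types.
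It covers the theorem with arbitrary coefficients \cite[Theorems~4.1 and~4.56]{RRS}.
It also shows that the dominance region of a point in the $\g$-vector fan is that point alone.
This is \cite[Theorem~4.26]{RRS} when $\tB$ has independent columns, and is left open in general as \cite[Probable Theorem~4.29]{RRS}.

The idea is as follows.
If $\tx-\tl=\tB\alpha$, then $\alpha$ mutates like a cluster in the max-plus semifield.
Dominance therefore asks that certain tropical cluster variables be nonnegative.
At an acyclic seed, these variables are maxima over the submodules of a module.
Evaluating the maxima shows that the segment is contained in the dominance region.
For the other containment, source mutations confine the region to the wall, and an extremal argument in each tube confines it to a line.

We quote four things, none of which concerns dominance: the separation formula~\cite{ca4}, the structure of modules over a tame hereditary algebra~\cite{DR}, Rupel's cluster character~\cite{Rupel}, and the description of the imaginary wall at an acyclic seed~\cite{afframe}.
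Several ideas also have earlier sources.
Tropical $F$-polynomials and their meaning in terms of submodules were developed by Fei~\cite{Fei}, and Proposition~\ref{trop} is closely related to Cao's tropical invariant~\cite{Cao}.
The recurrence in Section~\ref{source sec} defines Ringel's cluster-additive functions \cite{Ringel,CGL}.
Two steps of our plan follow~\cite{RRS}, with different proofs: iterating source mutations to confine the region to the wall, and deducing the easier containment from nonnegativity of a vector~$\delta^B$.

Integral dominance regions are discussed in Section~\ref{int sec}, where we note that \cite[Theorem~4.58]{RRS} needs a hypothesis on the columns of~$\tB$.

\section{Dominance regions}
This section applies to every exchange matrix.
Our conventions for cluster algebras are those of~\cite{ca4}.

\subsection{Definitions and background}
Write $[a]_+=\max(a,0)$.
This operation, like inequalities, applies entrywise to vectors and matrices.
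Let $\tB=[b_{ij}]$ be an $m\times n$ extended exchange matrix with top square block~$B$.
Choose a diagonal matrix $D$ of positive integers $d_1,\ldots,d_n$ with $DB$ skew-symmetric, and put $\br{x,\beta}=x^TD\beta$ for $x,\beta\in\reals^n$.
Dropping the tilde from a vector $\tx\in\reals^m$ means keeping its first $n$ entries.

Fix $k\in\set{1,\ldots,n}$.
Let $L$ be the $m\times m$ identity matrix with column $k$ replaced by the entries $[-b_{ik}]_+$, except for a $-1$ on the diagonal.
Let $Q$ be the $n\times n$ identity matrix with row $k$ replaced by the entries $[b_{kj}]_+$, except for a $-1$ on the diagonal.
Both are involutions.
\newword{Mutation} in direction $k$ acts on $\tB$, and on an additional column $\tx$, by
\begin{equation}\label{mut}
\tB'=L\tB Q,\qquad \tx'=L\tx+[x_k]_+\tB\e_k .
\end{equation}
Place $\tB$ and $\tx$ at a vertex $t_0$ of the $n$-regular tree, and write $\tB(t)$ and $\tx(t)$ for the results of mutating to the vertex~$t$.
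The homeomorphisms $\tx\mapsto\tx(t)$ are the \newword{mutation maps}.
The \newword{dominance region} of $\tl$ is
\[\Dom^\tB_\tl=\set{\tx\in\reals^m:\ \tx(t)-\tl(t)\in\tB(t)\,\reals^n_{\ge0}\text{ for all }t}.\]
It is clear that mutation maps take dominance regions to dominance regions, and that $\tx\in\Dom^\tB_\tl$ implies $x\in\Dom^B_\lambda$.

\subsection{Tropicalizing the dominance region}
Fix $\tx$ and $\tl$.
Along with~\eqref{mut}, mutate a vector $\alpha\in\reals^n$ by
\begin{equation}\label{alpha mut}
\alpha'=Q\alpha+([\lambda_k]_+-[x_k]_+)\,\e_k .
\end{equation}
Iterating along the path from $t_0$ to $t$ gives a bijection $\alpha\mapsto\alpha(t)$ of $\reals^n$.
Call $\alpha$ a \newword{solution} if $\tx-\tl=\tB\alpha$.

\begin{lemma}\label{transport}
A vector $\alpha$ is a solution if and only if $\tx(t)-\tl(t)=\tB(t)\alpha(t)$.
Hence $\tx\in\Dom^\tB_\tl$ if and only if, for each $t$, some solution has $\alpha(t)\ge0$.
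\end{lemma}
\begin{proof}
Since $\tB'Q=L\tB$ and $\tB'\e_k=-\tB\e_k$, we have $\tx'-\tl'-\tB'\alpha'=L(\tx-\tl-\tB\alpha)$.
\end{proof}

When $\tB$ has dependent columns, the solution in Lemma~\ref{transport} may depend on~$t$.

Let $\g_{i;t}$ and $F_{i;t}$ be the $\g$-vectors and $F$-polynomials for $B$ at $t_0$.
The $F_{i;t}$ have nonnegative coefficients~\cite{GHKK}.
Write $F_{i;t}[x]$ for the maximum of $\br{x,\beta}$ over the exponent vectors $\beta$ of $F_{i;t}$.

\begin{proposition}\label{trop}
Every solution $\alpha$ satisfies
\[d_i\,\alpha(t)_i=\br{\g_{i;t},\alpha}+F_{i;t}[\lambda]-F_{i;t}[x].\]
\end{proposition}
\begin{proof}
Put $y=Dx$ and $\xi=D\alpha$.
Then $D\lambda=y+B^T\xi$, and by Lemma~\ref{transport} the same holds at every vertex.
Since $d_ib_{ik}=-d_kb_{ki}$, the rules \eqref{mut} and~\eqref{alpha mut} become $y'_k=-y_k$ and
\begin{align*}
y_i'&=y_i+[b_{ki}]_+y_k-b_{ki}[y_k]_+\qquad(i\ne k),\\
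\xi_k+\xi'_k&=\max\Bigl(y_k+\sum_j[b_{jk}]_+\xi_j,\ \sum_j[-b_{jk}]_+\xi_j\Bigr)-[y_k]_+ .
\end{align*}
These are the mutation rules for a seed with coefficients $y$ and cluster $\xi$ in the semifield $(\reals,\max,+)$, and this seed has $\hat y=D\lambda$.
The separation formula \cite[Corollary~6.3]{ca4} writes each cluster variable as the monomial with exponent $\g_{i;t}$ in the initial cluster, times $F_{i;t}(\hat y)/F_{i;t}(y)$.
It is an identity of subtraction-free expressions, so it holds in this semifield, where it is the assertion.
\end{proof}

\section{Dominance regions in affine type}
We say $B$ is of \newword{affine type} if it is mutation-equivalent to an acyclic matrix whose Cartan matrix is affine.
The \newword{imaginary wall} $\wall^B$ is then the closure of the complement of the $\g$-vector fan, and that complement is its relative interior.
Put $\wall^\tB=\set{\tx:x\in\wall^B}$.
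The \newword{imaginary ray} is the one ray of the mutation fan that is not in the $\g$-vector fan.
Mutation maps carry $\g$-vector fans to $\g$-vector fans \cite{NZ,GHKK} and mutation fans to mutation fans \cite[Proposition~7.3]{universal}.
They therefore respect the wall, its relative boundary, and the ray.

In Section~\ref{gen sec} we define the primitive nonnegative integer vector $\delta^B$ of~\cite{RRS} and check that $-B\delta^B$ spans the imaginary ray.
The goal is the following theorem.

\begin{theorem}\label{main}
Suppose $\tB$ is an extended exchange matrix with $B$ of affine type, and let $\tl\in\reals^m$.
\begin{enumerate}[label=\bf\arabic*., ref=\arabic*]
\item\label{main wall}
If $\tl\in\wall^\tB$, then $\Dom^\tB_\tl=\set{\tl+a\tB\delta^B:a\ge0}\cap\wall^\tB$.
This is a line segment from $\tl$ to a point on the relative boundary of $\wall^\tB$.
It is a single point exactly when $\tl$ is on the relative boundary.
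\item\label{main off}
If $\tl\notin\wall^\tB$, then $\Dom^\tB_\tl=\set{\tl}$.
\end{enumerate}
\end{theorem}

Through Section~\ref{proof sec}, the matrix $B$ at $t_0$ is acyclic of affine type, indexed so that $b_{ij}\ge0$ for $i<j$.
We will prove the theorem for every $\tB(t)$.

\subsection{Acyclic seeds of affine type}\label{acyc sec}
Let $E=1-[-B]_+$ and $E'=1-[B]_+$.
These matrices are lower and upper unitriangular, $B=E-E'$, and $A=E+E'$ is the Cartan matrix.
Let $\delta$ be the primitive positive integer vector with $A\delta=0$.
Define the \newword{Euler form} $\chi$, the \newword{Coxeter transformation} $\tau$, and the \newword{defect} $\partial$ by
\[\chi(\beta,\gamma)=\br{E\gamma,\beta}=\br{E'\beta,\gamma},\qquad \tau=-E^{-1}E',\qquad \partial\beta=\chi(\delta,\beta)=-\chi(\beta,\delta).\]
It follows directly that
\[B=E(1+\tau),\qquad B\delta=2E\delta,\qquad \chi(\beta,\gamma)=-\chi(\gamma,\tau\beta).\]
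In particular $\tau$ preserves $\chi$ and $\partial$.
Each of the conditions $\tau\beta=\beta$ and $\chi(\beta,\beta)=0$ is equivalent to $\beta\in\reals\delta$.

The imaginary wall is described in \cite[Corollaries~1.3 and~4.9]{afframe} (see also \cite[Section~2.1]{affscat}, where $\omega_c(\beta,\delta)$ is our $-2\partial\beta$ up to a positive factor):
\begin{equation}\label{wall}
\wall^B=\set{x:\ \br{x,\delta}=0,\ \ \br{x,\beta}\le0\text{ for all real roots $\beta$ with }\partial\beta<0}.
\end{equation}
Only $\beta$ modulo $\delta$ matters here, so there are finitely many distinct inequalities, and positive roots $\beta$ give all of them.
Since $\br{B\delta,\beta}=-2\partial\beta$, the vector $-B\delta$ is in the relative interior of $\wall^B$.
It spans the imaginary ray \cite[Theorem~2.9]{affscat}.

Let $H$ be the hereditary algebra over a finite field that is opposite to the species attached to $B$ and $D$ in~\cite{Rupel}.
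Its Euler form is $\chi$.
Modules are finite-dimensional, and inside a formula a module stands for its dimension vector.
A module is \newword{rigid} if it has no self-extensions, and \newword{exceptional} if it is also indecomposable.
We use these classical facts \cite{DR,RingelSpecies}.

\begin{enumerate}[label=(\alph*)]
\item\label{period}
There are an integer $h\ge1$ and $\kappa>0$ with $\tau^h\beta=\beta+\kappa(\partial\beta)\delta$ for all $\beta$.
\item\label{trichotomy}
An indecomposable module is preprojective, regular, or preinjective according as its defect is negative, zero, or positive.
Let $P_i=(E')^{-1}\e_i$ and $I_i=E^{-1}\e_i$.
The preprojective indecomposables have dimension vectors $\tau^{-r}P_i$, and the preinjective ones $\tau^rI_i$, for $r\ge0$.
These are exactly the positive real roots of nonzero defect.
Submodules of preprojectives are preprojective, and quotients of preinjectives are preinjective.
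A submodule of a regular module is the direct sum of a regular and a preprojective module.
\item\label{tubes}
The regular modules form an abelian category.
It splits into \newword{tubes}, with no extensions between different tubes and only finitely many tubes of rank greater than~$1$.
A tube of rank $p$ has simple objects $R_j$ for $j\in\integers$, with $R_{j+p}=R_j$ and $\tau R_j=R_{j-1}$.
Its indecomposables $M_{ij}$, for $i<j$, have regular composition factors $R_{i+1},\ldots,R_j$ from the bottom up.
The regular submodules of $M_{ij}$ are the $M_{ik}$ with $i\le k\le j$, where $M_{ii}=0$.
The module $M_{ij}$ is exceptional if and only if $j-i<p$, and then $M_{ij}\oplus M_{kl}$ is rigid for $i\le k\le l\le j$.
\item\label{span}
The dimension vectors of simple regular modules span $\ker\partial$.
Hence if $\partial\beta=0$ and $\chi(R,\beta)=0$ for every simple regular $R$, then $\chi(\beta,\beta)=0$ and so $\beta\in\reals\delta$.
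\end{enumerate}

For a module $M$, let $F_M[x]$ be the maximum of $\br{x,U}$ over all submodules $U\subseteq M$.
We need the following consequence of Rupel's cluster character.

\begin{theorem}[\cite{Rupel,Hubery}]\label{character}
For each $i$ and $t$, either $\g_{i;t}$ is a standard basis vector and $F_{i;t}=1$, or there is an exceptional module $M$ with $\g_{i;t}=-EM$ and $F_{i;t}[\,\cdot\,]=F_M[\,\cdot\,]$.
The indecomposable summands of any rigid module occur together in this way at some vertex~$t$.
\end{theorem}

In more detail, \cite[Theorem~1.1]{Rupel} is about the quantum cluster algebra, which we take with principal coefficients.
It writes each non-initial cluster variable as a sum, over the submodules $U$ of an exceptional module $M$, of positive multiples of the monomials with exponents $(-EM+BU,\,U)$.
Because there is no cancellation, the quantum and classical exchange relations give the same recursion for Newton polytopes: products become Minkowski sums and sums become convex hulls of unions.
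The classical variables thus have the same Newton polytopes, which is the first assertion.
Rupel's proof matches mutation of seeds with mutation of support tilting modules.
Every rigid module is, up to multiplicities, a summand of one of these, and all of them are connected by mutation~\cite{Hubery}.
This is the second assertion.

By Proposition~\ref{trop}, for a solution $\alpha$ the entry of $D\alpha(t)$ that corresponds to $M$ is
\begin{equation}\label{key}
\alpha[M]:=\chi(M,\tau\alpha)+F_M[\lambda]-F_M[x].
\end{equation}
In particular $\alpha[0]=0$.
The maxima in~\eqref{key} are easy to evaluate on the wall.

\begin{lemma}\label{F on wall}
Suppose $x\in\wall^B$.
If $M$ is preprojective, then $F_M[x]=0$.
If $M$ is preinjective, then $F_M[x]=\br{x,M}$.
If $M$ is regular, then $F_M[x]$ is attained at a regular submodule.
\end{lemma}
\begin{proof}
By~\eqref{wall}, $\br{x,\,\cdot\,}$ is nonpositive on preprojective modules and nonnegative on preinjective modules.
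Now apply the last two sentences of~\ref{trichotomy}.
\end{proof}

\subsection{General seeds of affine type}\label{gen sec}
Define $\delta(t)\ge0$ by $d_i\,\delta(t)_i=|\br{\g_{i;t},\delta}|$, and set $\delta^{B(t)}=\delta(t)$.
One proposition gives both the reduction to $t_0$ and the easier containment in Theorem~\ref{main}.

\begin{proposition}\label{slide}
Suppose $\tx\in\wall^\tB$ and $\tl=\tx-a\tB\delta$ with $a\ge0$.
Then the solution $\alpha=a\delta$ has $\alpha(t)=a\delta(t)$ for all $t$.
Hence $\tl(t)=\tx(t)-a\tB(t)\delta(t)$.
\end{proposition}
\begin{proof}
The entries of $\alpha(t)$ at initial cluster variables are correct by Proposition~\ref{trop}.
Let $M$ be exceptional.
Since $\br{-EM,\delta}=-\partial M$, we must show that $\alpha[M]=a|\partial M|$.
Both $x$ and $\lambda$ are in $\wall^B$, and $\br{\lambda-x,U}=2a\,\partial U$ for every $U$.
By Lemma~\ref{F on wall}, $F_M[\lambda]-F_M[x]$ is $2a\,\partial M$ if $M$ is preinjective, and is $0$ otherwise.
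The first term of~\eqref{key} is $-a\,\partial M$, and the claim follows.
\end{proof}

Take $\tx=0$ and $a=1$.
Then the mutation map sends $-B\delta$ to $-B(t)\delta(t)$, which therefore spans the imaginary ray for $B(t)$.
Also \eqref{alpha mut} says that mutation in direction $k$ replaces $\delta_k$ by
\[-\delta_k+\max\Bigl(\sum_j[b_{kj}]_+\delta_j,\ \sum_j[-b_{kj}]_+\delta_j\Bigr),\]
so every $\delta(t)$ is a primitive integer vector.

\begin{remark}\label{same delta}
Let $G_t$ be the matrix with columns $\g_{i;t}$, so that $DG_tD^{-1}$ is the corresponding matrix for $-B^T$.
Then $\delta(t)$ is the entrywise absolute value of $(DG_tD^{-1})^T\delta$.
This agrees with \cite[Section~4.2]{RRS}, where $t$ is chosen to make absolute values unnecessary.
Our proof does not assume that $\delta(t)$ depends only on the matrix $B(t)$.
That follows afterwards, because Theorem~\ref{main} with principal coefficients determines its direction.
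\end{remark}

\subsection{Source mutations}\label{source sec}
Mutate $B$ in directions $1,2,\ldots,n$, in this order.
When the turn of $k$ comes, row $k$ is nonnegative and column $k$ is nonpositive, so mutation only negates that row and column.
After $n$ steps we are back at $B$.
Let $\eta:\reals^n\to\reals^n$ be the resulting mutation map.

As $x$ is mutated along this sequence, let $-u(x)_k$ be its $k$th entry just before the mutation in direction $k$.
By~\eqref{mut}, that mutation negates entry $k$ and subtracts $|b_{ik}|\,[u(x)_k]_+$ from each other entry $i$.
Writing $u=u(x)$ and $u^\pm=[\pm u]_+$, we get
\begin{equation}\label{u}
x=-Eu^++u^-,\qquad \eta x=E'u^+-u^-.
\end{equation}
The first equation determines $u$, because $E$ is unitriangular.
(It says that $x=\nu_c(u)$ in the notation of~\cite{affscat}.)
For $r\in\integers$, put $u_r=u_r(x)=u(\eta^rx)$.
Comparing the two expressions for $\eta^{r+1}x$ gives
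\begin{equation}\label{rec}
Eu_{r+1}^++E'u_r^+=u_r^-+u_{r+1}^- .
\end{equation}

\begin{lemma}\label{wall test}
A point $x$ is in $\wall^B$ if and only if $u_r(x)\ge0$ for all $r\in\integers$.
\end{lemma}
\begin{proof}
Write $x=-E\beta$.
By~\eqref{u}, the $u_r(x)$ are all nonnegative if and only if $\tau^r\beta\ge0$ for all $r\in\integers$.
By~\ref{period}, this holds if and only if $\partial\beta=0$ and $\tau^r\beta\ge0$ for all $r\ge0$.
These are the conditions in~\eqref{wall}, since $\br{x,\delta}=-\partial\beta$ and $\br{x,\tau^{-r}P_i}=-d_i(\tau^r\beta)_i$.
\end{proof}

\begin{lemma}\label{compare}
Suppose vectors $y_r\in\reals^n$ satisfy $Ey_{r+1}+E'y_r\ge0$ for all $r\in\integers$.
Then $y_{r+j}\ge\tau^jy_r$ for all $r,j\in\integers$.
\end{lemma}
\begin{proof}
Each $y_{r+1}-\tau y_r$ is a nonnegative combination of the $I_i$.
For $j>0$,
\[y_{r+j}-\tau^jy_r=\sum_{l=1}^j\tau^{j-l}(y_{r+l}-\tau y_{r+l-1}),\]
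which is nonnegative by~\ref{trichotomy}.
For $j<0$, argue in the same way with $y_r-\tau^{-1}y_{r+1}$, a nonnegative combination of the $P_i$.
\end{proof}

\begin{proposition}\label{source}
Suppose $x\in\Dom^B_\lambda$.
Then $u_r^-(x)=u_r^-(\lambda)$ for all $r$, and $x-\lambda=Ev$ for a vector $v\ge0$ with $\partial v=0$.
Moreover $u_r(\lambda)-u_r(x)=\tau^rv$ for all $r$.
\end{proposition}
\begin{proof}
If row $k$ of $B(t)$ is nonnegative, then dominance gives $x(t)_k\ge\lambda(t)_k$.
Thus $u_r(x)\le u_r(\lambda)$ for all $r$, and the vectors
\[v_r=u_r^+(\lambda)-u_r^+(x),\qquad w_r=u_r^-(x)-u_r^-(\lambda)\]
are nonnegative.
Subtracting two copies of~\eqref{rec}, we find
\begin{equation}\label{diff}
Ev_{r+1}+E'v_r=-(w_r+w_{r+1}).
\end{equation}
Lemma~\ref{compare}, applied to $-v_r$, gives $\tau^jv_r\ge v_{r+j}\ge0$ for all $j\in\integers$.
By~\ref{period}, this forces $\partial v_r=0$ for every $r$.
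Pairing~\eqref{diff} with $\delta$ gives
\[\br{w_r+w_{r+1},\delta}=\partial v_r-\partial v_{r+1}=0,\]
so every $w_r$ is zero.
Now \eqref{diff} says that $v_r=\tau^rv_0$, and \eqref{u} says that $x-\lambda=Ev_0$.
\end{proof}

\begin{remark}\label{finite}
Equation~\eqref{diff} also gives a uniform proof that $\Dom^B_\lambda=\set\lambda$ in finite type \cite[Theorem~3.2]{RRS}.
Take $B$ acyclic of finite type.
Then $\eta$ has finite order, since it permutes the finitely many $\g$-vectors and is linear on the cones of their complete fan.
Let $\bar v$ and $\bar w$ be the sums of the $v_r$ and the $w_r$ over a period.
Then $A\bar v=-2\bar w$, so $\bar v^TDA\bar v\le0$.
As $DA$ is positive definite, $\bar v=\bar w=0$, and thus $x=\lambda$.
\end{remark}

Call $\lambda$ \newword{adapted} if, for every exceptional regular module $M$, the maximum $F_M[\lambda]$ is attained at a regular submodule.
Points of the wall are adapted by Lemma~\ref{F on wall}.
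The next lemma is needed only for Theorem~\ref{main}.\ref{main off}.

\begin{lemma}\label{adapt}
If $\lambda\notin\wall^B$, then $\eta^r\lambda$ is adapted for some $r\in\integers$.
\end{lemma}
\begin{proof}
Write $u_r=u_r(\lambda)$.
Pairing~\eqref{rec} with $\delta$ gives $\partial u^+_{r+1}-\partial u^+_r=\br{u_r^-+u_{r+1}^-,\delta}$.
So $\partial u_r^+$ is weakly increasing in $r$, and by Lemma~\ref{wall test} it is not constant.
Choose $s$ with $\partial u_s^+\ne0$, and let $\ep=\pm1$ be its sign.
By Lemma~\ref{compare} and~\ref{period}, every entry of $u^+_{s+\ep j}$ tends to infinity with $j$.
Moving $s$ in the direction $\ep$, which preserves the sign of $\partial u_s^+$, we may assume that $u_{s+\ep j}\ge0$ for all $j\ge0$.
Then $u_{s+\ep j}=\tau^{\ep j}u_s$ by~\eqref{rec}, and so
\[\eta^{s+\ep hN}\lambda=-Eu_s-N\kappa\,|\partial u_s|\,E\delta\qquad\text{for }N\ge0.\]
For a submodule $U$ of a regular module, $\br{-E\delta,U}=\partial U$ is zero if $U$ is regular and negative otherwise.
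There are finitely many exceptional regular modules, each with finitely many submodules, so the displayed point is adapted for large~$N$.
\end{proof}

\subsection{Tubes}
We now use the regular cluster variables to confine the dominance region to a line.

\begin{proposition}\label{line}
If $\lambda$ is adapted and $\tx\in\Dom^\tB_\tl$, then $\tx=\tl+a\tB\delta$ for some $a\ge0$.
\end{proposition}
\begin{proof}
Write $x-\lambda=Ev$ as in Proposition~\ref{source}.
Every solution $\alpha$ has $(1+\tau)\alpha=v$, and hence $\partial\alpha=0$.
Let $M$ be exceptional regular or zero, and let $U$ be a regular submodule attaining $F_M[\lambda]$.
Since $F_M[x]\ge\br{x,U}$, equation~\eqref{key} gives
\begin{equation}\label{bound}
\alpha[M]\le\chi(M,\tau\alpha)-\chi(U,v).
\end{equation}
On the other hand, Lemma~\ref{transport} and Theorem~\ref{character} give the following.
\begin{itemize}
\item[($*$)] For every rigid module, some solution has $\alpha[M]\ge0$ for all of its indecomposable summands $M$.
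\end{itemize}

\smallskip\noindent\textbf{The first $n$ coordinates.}
Fix a tube, of rank $p$.
The sum $R_1+\cdots+R_p$ is fixed by $\tau$, so it is a multiple of $\delta$.
Since $\partial v=0$, there is a unique $p$-periodic sequence $(z_j)$ with
\[z_j-z_{j-1}=\chi(R_j,v),\qquad \min_jz_j=0.\]
Likewise, each solution $\alpha$ gives a $p$-periodic sequence $(q_j)$ with $q_j-q_{j-1}=\chi(R_j,\alpha)$.
Because $\chi(R_j,\tau\alpha)=\chi(R_{j+1},\alpha)$, the sequences $q_j+q_{j+1}$ and $z_j$ have the same differences.
Adding a constant to $q$, we arrange that $q_j+q_{j+1}=z_j$.

For $M=M_{ij}$ and $U=M_{ik}$, the right side of~\eqref{bound} is $(q_{j+1}-q_{i+1})-(z_k-z_i)$.
Therefore
\begin{equation}\label{tube bound}
\alpha[M_{ij}]\le q_i+q_{j+1}-\min(z_i,\ldots,z_j)\qquad\text{for }0\le j-i<p.
\end{equation}
Suppose $z$ is not identically zero.
Then there are $i\le j\le i+p-2$ such that $z_i,\ldots,z_j$ are positive and $z_{i-1}=z_{j+1}=0$.
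If $j<i+p-2$, then $M_{ij}\oplus M_{i-1,j+1}$ is rigid, but every solution has
\[\alpha[M_{ij}]+\alpha[M_{i-1,j+1}]<(q_i+q_{j+1})+(q_{i-1}+q_{j+2})=z_{i-1}+z_{j+1}=0.\]
If $j=i+p-2$, then $q_{j+1}=q_{i-1}$, and every solution has
\[\alpha[M_{ij}]<q_i+q_{i-1}=z_{i-1}=0.\]
Both contradict~($*$).
(When $i=j$, recall that $\alpha[M_{ii}]=0$.)
Thus $\chi(R,v)=0$ for every simple regular $R$.
By~\ref{span}, $v=2a\delta$ for some $a$, and $a\ge0$ because $v\ge0$.
Hence $x=\lambda+aB\delta$.

\smallskip\noindent\textbf{The remaining coordinates.}
Every solution now has the form $\alpha=a\delta+\gamma$ with $\gamma\in\ker B$, that is, with $\tau\gamma=-\gamma$.
For each simple regular $R$, let $f_R$ be the restriction of $-\chi(R,\,\cdot\,)$ to $\ker B$.
If $R$ is exceptional, then \eqref{bound} becomes $\alpha[R]\le f_R(\gamma)$.

We have $\partial=0$ on $\ker B$ and $\delta\notin\ker B$, so by~\ref{span} the $f_R$ span the dual of $\ker B$.
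Also $f_{\tau R}=-f_R$.
Thus any linear functional $\rho$ on $\ker B$ is a nonnegative combination of functionals $f_R$, using at most one $R$ from each tube and none from tubes of rank~$1$.
The direct sum of these $R$ is rigid, so by~($*$) some solution has $\rho(\gamma)\ge0$.

Take $\rho$ to be a row of $\tB$, and then its negative.
The vector $\tB\gamma=\tx-\tl-a\tB\delta$ is the same for every solution, so each of its entries is both nonnegative and nonpositive.
\end{proof}

\subsection{Proof of the main theorem}\label{proof sec}
We now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\tl\in\wall^\tB$, and let $S=\set{\tl+a\tB\delta:a\ge0}\cap\wall^\tB$.
Moving in the direction $B\delta$ preserves the equation in~\eqref{wall} and strictly increases each $\br{\,\cdot\,,\beta}$ that appears there.
So $S$ is a segment ending on the relative boundary, and it is a point exactly when $\tl$ is on that boundary.

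For $\tx\in\wall^\tB$ and $a\ge0$, Proposition~\ref{slide} and the injectivity of mutation maps give
\[\tx=\tl+a\tB\delta\quad\Longleftrightarrow\quad\tx(t)=\tl(t)+a\tB(t)\delta(t).\]
Thus the mutation map takes $S$ to the segment that the theorem specifies for $\tB(t)$, and it suffices to show that $\Dom^\tB_\tl=S$.
Since $\delta(t)\ge0$, the same equivalence shows that $S\subseteq\Dom^\tB_\tl$.
Conversely, let $\tx\in\Dom^\tB_\tl$.
Then $\tx\in\wall^\tB$ by Proposition~\ref{source} and Lemma~\ref{wall test}.
Since $\lambda$ is adapted, Proposition~\ref{line} puts $\tx$ in~$S$.
This proves Assertion~\ref{main wall}.

For Assertion~\ref{main off}, it again suffices to work at $t_0$.
Suppose $\tl\notin\wall^\tB$ and $\tx\in\Dom^\tB_\tl$.
Mutating along a power of the sequence $1,\ldots,n$ changes only the last $m-n$ rows of $\tB$, which are arbitrary.
By Lemma~\ref{adapt}, we may therefore assume that $\lambda$ is adapted.
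Then $\tx=\tl+a\tB\delta$ by Proposition~\ref{line}, so $u_r(\lambda)-u_r(x)=2a\delta$ for all $r$ by Proposition~\ref{source}.
Some $u_r(\lambda)$ has a negative entry by Lemma~\ref{wall test}, and $u_r(x)$ has the same entry because $u_r^-(x)=u_r^-(\lambda)$.
Hence $a=0$.
\end{proof}

\subsection{Integral dominance regions in affine type}\label{int sec}
For $\tl\in\integers^m$, the \newword{integral dominance region} $\IDom^\tB_\tl$ is defined like $\Dom^\tB_\tl$, with $\integers^n_{\ge0}$ in place of $\reals^n_{\ge0}$.
It is contained in $\Dom^\tB_\tl$, so it equals $\set\tl$ when $\lambda$ is in the $\g$-vector fan.

\begin{corollary}\label{integral}
Suppose $B$ is of affine type and $\tl\in\integers^m\cap\wall^\tB$.
Then
\[\IDom^\tB_\tl\supseteq\set{\tl+a\tB\delta^B:a\in\integers_{\ge0}}\cap\wall^\tB,\]
with equality if $\tB$ has linearly independent columns.
\end{corollary}
\begin{proof}
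The containment follows from Proposition~\ref{slide}, since each $\delta(t)$ is a nonnegative integer vector.
By Theorem~\ref{main}, a point of $\IDom^\tB_\tl$ lies in the wall and has the form $\tl+a\tB\delta^B$.
If the columns are independent, then $a\delta^B$ is an integer vector.
Since $\delta^B$ is primitive, $a$ is an integer.
\end{proof}

\begin{remark}
Equality is stated for all $\tB$ in \cite[Theorem~4.58]{RRS}, but it can fail when the columns are dependent.
Up to relabeling, the mutation class of type $A_2^{(1)}$ consists of
\[B=\begin{bsmallmatrix*}[r]0&1&1\\-1&0&1\\-1&-1&0\end{bsmallmatrix*}
\qquad\text{and}\qquad
B'=\begin{bsmallmatrix*}[r]0&-1&2\\1&0&-1\\-2&1&0\end{bsmallmatrix*},\]
with $\delta^B=(1,1,1)^T$ and $\delta^{B'}=(1,0,1)^T$.
Here $\frac12B\delta^B=B\e_2$ and $\frac12B'\delta^{B'}=B'(1,1,1)^T$.
Take $\tB=B$ and $\lambda=-\frac12B\delta^B$.
Then $-\lambda(t)=\frac12B(t)\delta(t)$ is in $B(t)\integers^3_{\ge0}$ for every $t$, so $0\in\IDom^B_\lambda$.
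But the right side in Corollary~\ref{integral} is $\set\lambda$.
\end{remark}

\end{document}
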